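\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=1.1in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fs}{\mathbb{F}_{q^2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\title{A Construction of Quantum MDS Codes from Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most known quantum MDS codes come from Hermitian self-orthogonal generalized Reed--Solomon codes, whose parameters obey a bound of Ball and Vilar. We use elliptic curves to pass this bound, in particular when the alphabet size $q$ is prime. For every odd prime power $q$ we obtain minimum distance $q+1$ at length $(q+1)^2/2$, where the Reed--Solomon method needs length $q^2+1$. For every $q$ we obtain distance $q/2+\sqrt q-O(1)$ at lengths close to $r(q+2\sqrt q)$, where that method gives at most $q/2+r+O(1)$ for $r\le\sqrt q$. For odd $q$ we also obtain all distances up to $q/2+n/q-18$ at \emph{every} length $n$ between $(\frac12+o(1))q^{3/2}$ and $(\frac12-o(1))q^2$. Finally, we show that Hermitian self-orthogonal elliptic codes cannot exceed distance $q/2+\sqrt q+O(1)$ when $n\le\frac12q^{3/2}$, nor distance $q/2+n/q+O(1)$ when $q$ is prime and $3q^{3/2}\le n\le q^2/2-q^{3/2}$.
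\end{abstract}

\section{Introduction}
The stabilizer formalism turns self-orthogonal classical codes into quantum codes \cite{AK,KKKS}. In its most widely used form, it starts from a linear code over $\Fs$ that lies in its Hermitian dual and produces a $q$-ary quantum code.

Throughout, $q$ is a prime power. We write $[[n,\kappa,d]]_q$ for a $q$-ary quantum code of length $n$, dimension $q^\kappa$ and minimum distance $d$. Such a code satisfies $\kappa\le n-2d+2$, and it is a \emph{quantum MDS code} if equality holds.

The problem is to decide which pairs $(n,d)$ occur, and the range $d>q/2+1$ has received the most attention. Nearly all of this work uses generalized Reed--Solomon (GRS) codes. For prime $q$ and $n>2q$, the only other examples that we know of in this range are sporadic.

In this paper we replace the projective line by an elliptic curve. This gives infinite families whose parameters no Hermitian self-orthogonal GRS code can reach. It also lets us prescribe the length exactly.

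\subsection*{Main result and comparison with previous constructions}
The following is known about $[[n,n-2d+2,d]]_q$ codes.
\begin{itemize}
\item[(a)] Jin and Xing \cite{JX14} obtained $n=q^2+1$ with $d\le q-1$ or $d=q+1$ (see also \cite{GR,Ball}). They also obtained $n=r(q-1)+1$ with $d\le(q+r+1)/2$, provided that $q\equiv r-1\pmod{2r}$.
\item[(b)] Many further families of GRS codes have been found, with lengths of various special forms; see for instance \cite{FF,FL,WZ,CHM,HJ}.
\item[(c)] Ball and Vilar \cite{BV} determined the least length of a Hermitian self-orthogonal GRS code of each dimension. For odd $q$ and $1\le r\le(q-1)/2$, the least length giving $d=(q+1)/2+r$ is $r(q+1)$. Their theorem implies that, for every $q$ and $n\ge q$, such codes satisfy
\begin{equation}\label{eq:BV}
d\le\frac{q+1}{2}+\frac nq,\qquad\text{and}\qquad d\le q\ \text{ unless }\ n=q^2+1 .
\end{equation}
\item[(d)] Hontarenko and \.Zyczkowski \cite{HZ} obtained $n=2q$ and $d=q+1$ for odd $q$ from non-GRS codes. Sporadic non-GRS examples appear in \cite{GR,Ball,BB}.
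\item[(e)] For $q=p^h$, McGuire \cite[Theorem 1.1]{McG} used $\F_p$-linear stabilizers to obtain families with distances up to about $n/(p+1)+2$. For $h\ge2$ they reach $d>q+1$ and, at large lengths, are better than ours. For $h=1$ they reduce to known GRS parameters.
\end{itemize}
Our main result is as follows.

\begin{thm}[Main Theorem]\label{thm:main}
An $[[n,n-2d+2,d]]_q$ quantum MDS code with $d\ge2$ exists in each of the following cases, where $C$ is an absolute constant.
\begin{itemize}
\item[{\rm(i)}] $q$ is odd, $n=(q+1)^2/2$ and $d\le q+1$.
\item[{\rm(ii)}] $q\ge11$, $n\le rN$ and $d\le n/(2r)$, where $N$ is even and is the number of rational points of an elliptic curve over $\F_q$, and $1\le r\le q+1-N/2$. If $N\equiv2\pmod4$, one may also take $n=rN$ and $d=N/2+1$.
\item[{\rm(iii)}] $q$ is odd, $n=r(q-1)+s\le q^2/2-Cq^{3/2}$ and $d\le q/2+r-17$, where $r\ge1$ and $0\le s\le\min\{q-2,\,2r(\sqrt q-1)\}$. In particular, this covers all $n$ and $d$ with
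\[
\tfrac12q^{3/2}+2q\le n\le\tfrac12q^2-Cq^{3/2},\qquad d\le\frac q2+\frac nq-18 .
\]
\end{itemize}
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:quantum} to Theorems \ref{thm:code1}, \ref{thm:code2} and \ref{thm:code3}. For the last assertion, take $r=\lfloor n/(q-1)\rfloor$. Then $r>n/q-1$ and $r\ge(\sqrt q+1)/2$, so that $2r(\sqrt q-1)\ge q-1$.
\end{proof}

\begin{rem}
Part (i) violates the second inequality in \eqref{eq:BV}. In Part (ii), Lemma \ref{lem:exist} provides $N\equiv2\pmod4$ with $N>q+2\sqrt q-7$. At $n=rN$ with $r\le\sqrt q$ we then have $d>q/2+\sqrt q-3$, which exceeds the first bound in \eqref{eq:BV} by $\sqrt q-r-O(1)$. That bound is exceeded whenever $r(q+2r+11)\le n\le rN$, hence at $(\frac13+o(1))q^{3/2}$ different lengths.

For $s=1$, Part (iii) replaces the distance $(q+r+1)/2$ of Jin and Xing by $q/2+r-17$ and needs no congruence between $q$ and $r$. At special lengths such as $r(q+1)$, known GRS codes have a better additive constant. The point of Part (iii) is that it omits no length in its range.
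\end{rem}

We also prove that Part (ii), at the lengths $rN\le\frac12q^{3/2}$ with $N$ as above, and Part (iii), for prime $q$ and $n\ge3q^{3/2}$, are optimal among elliptic codes up to an additive constant.

\begin{thm}\label{thm:upper}
Let $q$ be sufficiently large. Suppose that an elliptic curve over $\Fs$ carries a Hermitian self-orthogonal algebraic geometry code of length $n$ whose defining divisor has degree $d-1$.
\begin{itemize}
\item[{\rm(i)}] If $n\le\frac12q^{3/2}$, then $d\le(q+3)/2+\sqrt q$.
\item[{\rm(ii)}] If $q$ is prime and $3q^{3/2}\le n\le q^2/2-q^{3/2}$, then $d\le q/2+n/q+18$.
\end{itemize}
\end{thm}

One would like to have quantum MDS codes for all $n\le q^2+1$ and $d\le\min\{q+1,n/2\}$; see \cite{FL}. We do not settle this question. Theorem \ref{thm:upper} and \eqref{eq:BV} show that the Hermitian construction on curves of genus at most one cannot supply all these codes.

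\subsection*{Our techniques}
As in \cite{JX14}, self-orthogonality amounts to solving a linear system over $\Fs$ with all unknowns in $\F_q^*$. On an elliptic curve the MDS property is not automatic. We obtain it by the known device of keeping the evaluation points in a coset of a subgroup \cite{Chen,CHHZ}, so we need solutions supported on such a coset. We find them in three ways: from a quadratic character of the group of a maximal curve, from residues on translates of $E(\F_q)$, and from residues of a $2$-form on $E\times E$. In the third construction the number of points of the curve is a free parameter, which we use to adjust the length. The upper bound combines Reider's vector bundle method \cite{Reider} with the St\"ohr--Voloch bound \cite{SV}.

\subsection*{Organization of the paper}
Section 2 introduces the linear system and constructs its solutions. Section 3 turns them into Hermitian self-orthogonal MDS codes, and Section 4 gives the quantum codes. Theorem \ref{thm:upper} is proved in Section 5.

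\section{A system of equations}
Let $E$ be an elliptic curve over $\Fs$ with origin $O$ and invariant differential $\omega$. Translation by $P$ is denoted by $\tau_P$. For a divisor $G=\sum n_P(P)$, let $\sigma(G)=\sum n_PP\in E$. Two divisors are linearly equivalent exactly when they have the same degree and the same $\sigma$. Divisors and functions are defined over $\Fs$ unless we say otherwise. We refer to \cite{Sil} for background, and we use the following existence results.

\begin{lem}[\cite{Wat,Ruck}]\label{lem:exist}
{\rm(i)} There is an elliptic curve $E$ over $\Fs$ with $E(\Fs)=E[q+1]$.

{\rm(ii)} If $|t|\le2\sqrt q$ and $\gcd(t,q)=1$, there is an elliptic curve $E$ over $\F_q$ with $q+1+t$ rational points. If $q$ is odd and $4\mid q+1+t$, it can be chosen with $E[2]\subseteq E(\F_q)$.
\end{lem}

Let $S\subseteq E(\Fs)$ and let $G$ be a divisor whose support avoids $S$. We consider the system
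\begin{equation}\label{eq:system}
\sum_{P\in S}\lambda_P\,f(P)\,g(P)^q=0\qquad\text{for all }f,g\in\cL(G).
\end{equation}
Call $(S,G)$ \emph{admissible} if \eqref{eq:system} has a solution with all $\lambda_P\in\F_q^*$. Since $(q+1)$th powers of elements of $\Fs^*$ lie in $\F_q^*$, this depends only on the class of $G$. By weak approximation, we may always choose $G$ in its class so that it avoids $E(\Fs)$. A disjoint union of sets that are admissible for $G$ is again admissible for $G$.

\begin{lem}\label{lem:delete}
Let $(S,G)$ be admissible and let $B$ be an effective divisor.

{\rm(i)} The pair $(S\setminus\supp B,\ G-B)$ is admissible.

{\rm(ii)} Suppose that $B$ avoids $S$, that $\varphi_i,\psi_i\in\cL(B)$, and that $\rho(P)=\sum_i\varphi_i(P)\psi_i(P)^q$ lies in $\F_q$ for all $P\in S$. Then $(\{P\in S:\rho(P)\ne0\},\ G-B)$ is admissible.
\end{lem}
\begin{proof}
For (i), the functions in $\cL(G-B)\subseteq\cL(G)$ vanish on $S\cap\supp B$. For (ii), take $f,g\in\cL(G-B)$, apply \eqref{eq:system} to $f\varphi_i$ and $g\psi_i$, and sum over $i$. The new solution is $(\lambda_P\rho(P))$.
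\end{proof}

Our first construction adds a solution to its conjugate so that half of the coordinates cancel. Ball and Vilar \cite{BV} used such a cancellation on the projective line. The character that appears below is closely related to the Tate pairing.

\begin{thm}\label{thm:maximal}
Let $q$ be odd and $E(\Fs)=E[q+1]$. There are a subgroup $H$ of index two in $E(\Fs)$ and a divisor $G$ of degree $q+1$ such that $(H,G)$ is admissible and $\sigma(G)\in H$.
\end{thm}
\begin{proof}
Put $m=q+1$ and $D=\sum_{P\in E[m]}(P)$. Let $G$ be any divisor of degree $m$ avoiding $E[m]$. Since $\sigma(D)=O=\sigma(mG)$, there is a function $z_G$ with divisor $mG-D$. For $P\in E[m]$ put
\[
\lambda_G(P)=\res_P(z_G\omega)\in\Fs^*,\qquad\chi_G(P)=\lambda_G(P)^{q-1},
\]
where $z_G$ is scaled so that $\lambda_G(O)=1$. Changing $G$ within its class multiplies $z_G$ by a constant and an $m$th power. So $\chi_G$ depends only on the class of $G$.

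For $R\in E[m]$ we have $\tau_R^*G-G=\dv h_R$ for some function $h_R$. Hence $z_G\circ\tau_R=c_Rh_R^mz_G$ with $c_R$ constant. Taking residues at $P$ gives $\chi_G(P+R)=c_R^{q-1}\chi_G(P)$, so $\chi_G$ is a character of $E[m]$. If $2\sigma(G)=O$, then $[-1]^*G\sim G$. In that case $\chi_G(-P)=\chi_G(P)$, and therefore $\chi_G^2=1$.

Let $T$ be a point of order two, and choose $G_0,G_1$ as above with $\sigma(G_0)=O$ and $\sigma(G_1)=T$. Write $2G_1-2G_0=\dv h$ with $h(O)=1$. Then $z_{G_1}=h^{m/2}z_{G_0}$, so
\[
\chi_{G_1}(P)=h(P)^{(q^2-1)/2}\chi_{G_0}(P).
\]
As $G_1\not\sim G_0$, adjoining $\sqrt h$ gives a geometrically irreducible unramified double cover of $E$, which has genus one. If every $h(P)$ were a square, this cover would have $2m^2$ rational points, contrary to the Hasse bound. So $\chi_{G_0}\ne\chi_{G_1}$, and $\chi_G$ has order two for some $G\in\{G_0,G_1\}$. Let $H$ be its kernel.

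We check that $\sigma(G)\in H$. This is clear if $G=G_0$. It is also clear if $4\mid m$, since then $T\in2E[m]\subseteq H$. In the remaining case $m/2$ is odd, and we may take $G=\frac m2(B+\tau_T^*B)$ with $B\sim(O)$ avoiding $E[m]$. Then $\tau_T^*G=G$, so $z_G\circ\tau_T=\pm z_G$ and $\chi_G(T)=1$.

Finally, let $f,g\in\cL(G)$. The residue theorem for $fg^qz_G\omega$ gives $\sum_{P\in E[m]}\lambda_G(P)f(P)g(P)^q=0$. Exchanging $f$ and $g$ and taking $q$th powers gives the same identity with $\lambda_G(P)^q$ in place of $\lambda_G(P)$. Add the two identities. The coefficient $\lambda_G(P)(1+\chi_G(P))$ lies in $\F_q^*$ for $P\in H$ and is zero otherwise.
\end{proof}

For the rest of this section, $E$ is defined over $\F_q$ and $F$ is its $q$-power Frobenius endomorphism. Put
\[
E^+=\ker(1-F)=E(\F_q),\qquad E^-=\ker(1+F),\qquad N^\pm=|E^\pm|.
\]
Then $N^++N^-=2q+2$. Since $(1+F)(1-F)=1-F^2$, the map $1\pm F$ sends $E(\Fs)$ onto $E^\pm$ with kernel $E^\mp$. We write $\bar g$ and $\bar G$ for conjugates over $\F_q$, so that $g(P)^q=\bar g(FP)$.

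The case $P_0=O$ of Part (i) below is essentially in \cite{JX12}.

\begin{lem}\label{lem:coset}
Let $P_0\in E(\Fs)$, $S\subseteq P_0+E^+$ and $\deg G=k\ge1$. Then $(S,G)$ is admissible in each of the following cases.

{\rm(i)} $q\ge11$ and $|S|\ge2k+2$.

{\rm(ii)} $k$ is odd, $|S|=N^+=2k$, $P_0\in E^-$, and $(1+F)\sigma(G)$ is the point $T$ of order two in $E^+$.
\end{lem}
\begin{proof}
Let $G$ avoid $E(\Fs)$. The divisor $G'=\tau_{P_0}^*G+\tau_{FP_0}^*\bar G$ has degree $2k$, is defined over $\F_q$ and avoids $E^+$. For $f,g\in\cL(G)$, the function $h(Y)=f(P_0+Y)\,\bar g(FP_0+Y)$ lies in $\cL(G')$. It satisfies $h(P-P_0)=f(P)g(P)^q$ for $P\in S$.

Put $D=\sum_{P\in S}(P-P_0)$. It suffices to find an effective divisor $B$ over $\F_q$ that avoids $E^+$ and satisfies $G'+B\sim D$. Indeed, take $z\in\F_q(E)$ with divisor $G'+B-D$, and take $\omega$ over $\F_q$. The residues of $z\omega$ on $D$ lie in $\F_q^*$, and they solve \eqref{eq:system} by the residue theorem for $hz\omega$.

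In case (ii) we have $\sigma(G')=(1+F)(\sigma(G)-kP_0)=T=\sigma(D)$, so $B=0$ works.

In case (i) put $e=|S|-2k\ge2$ and consider the equation $(1+F+\dots+F^{e-1})R=\sigma(D-G')$. Its solutions lie in $E(\F_{q^e})$, and their number is
\[
\frac{|E(\F_{q^e})|}{N^+}\ge\Bigl(\frac{q^{e/2}-1}{\sqrt q+1}\Bigr)^2>e^2 .
\]
At most $e^2$ of them lie in $E^+$, since the left side is $eR$ there. Choose a solution $R\notin E^+$ and put $B=\sum_{i=0}^{e-1}(F^iR)$.
\end{proof}

Next we combine cosets of $E^+$ with cosets of $E^-$. Their counterparts on the projective line are the cosets of $\F_q^*$ and of the norm-one group, used for instance in \cite{BV,HJ}. Let $q$ be odd and $E[2]\subseteq E^+$. Then $E^+\cap E^-=E[2]$, so $H_0=E^++E^-$ has index four in $E(\Fs)$. It contains $2E(\Fs)$, because $2=(1+F)+(1-F)$. Fix two distinct nontrivial cosets $K_1,K_2$ of $H_0$. Their union is a coset of a subgroup of index two. Put
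\[
\cU_i=(1+F)K_i,\qquad\cW_i=(1-F)K_i\qquad(i=1,2).
\]
The $\cU_i$ are distinct nontrivial cosets of $2E^+$, of size $N^+/4$. The $\cW_i$ are distinct nontrivial cosets of $2E^-$, of size $N^-/4$. The map $P\mapsto(P+FP,P-FP)$ has kernel $E[2]$. By counting, it sends $K_i$ four-to-one onto $\cU_i\times\cW_i$.

\begin{thm}\label{thm:grid}
Let $U_i\subseteq\cU_i$ and $W_i\subseteq\cW_i$ satisfy $|U_1|+|U_2|=|W_1|+|W_2|=m$, and put
\[
S=\{P\in K_1\cup K_2:\ (P+FP,P-FP)\in(U_1\times W_1)\cup(U_2\times W_2)\}.
\]
Then $(S,G)$ is admissible for some divisor $G$ of degree $2m$.
\end{thm}
\begin{proof}
Let $U=U_1\cup U_2$ and $W=W_1\cup W_2$. Choose $G$ of degree $2m$, avoiding $E(\Fs)$, with $\sigma(G)=\sum_{u\in U}u+\sum_{w\in W}w$.

Let $A$ be the Weil restriction of $E$ from $\Fs$ to $\F_q$. It is the surface $E\times E$ with the $\F_q$-structure whose Frobenius map is $(P,P')\mapsto(FP',FP)$. Its $\F_q$-points are the pairs $(P,FP)$ with $P\in E(\Fs)$. The divisor $M=G\times E+E\times\bar G$ and the curves
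\[
X_u=\{P+P'=u\}\quad(u\in U),\qquad Y_w=\{P-P'=w\}\quad(w\in W)
\]
are defined over $\F_q$. Curves of the same family are disjoint, and $X_u$ meets $Y_w$ transversally in four points.

Let $x$ be the usual coordinate function on $E$. The function $x(P)-x(P')$ shows that $X_O+Y_O\sim2(O\times E+E\times O)$. Translating by a point $(R,R')$ of $X_u\cap Y_w$ gives
\[
X_u+Y_w\sim2(R\times E+E\times R'),\qquad2R=u+w,\quad2R'=u-w=F(u+w).
\]
Summing over a matching of $U$ with $W$, we find that $\sum X_u+\sum Y_w\sim M$. By Hilbert's Theorem 90 this equivalence holds over $\F_q$. Since the canonical class of $A$ is trivial, there is a $2$-form $\Omega$ over $\F_q$ with divisor $M-\sum X_u-\sum Y_w$.

Let $f,g\in\cL(G)$ and $h(P,P')=f(P)\bar g(P')$. The form $h\Omega$ has at most simple poles along the $X_u$ and $Y_w$, and no other poles. At $Q\in X_u\cap Y_w$, write $h\Omega=\mu\,dt_1\wedge dt_2/(t_1t_2)$, where $t_1,t_2$ are local equations of $X_u,Y_w$. Let $\xi(u,w)$ be the sum of the residues $\mu(Q)$ over the four points $Q$. The residue theorem, applied to the Poincar\'e residues of $h\Omega$ on $X_u$ and on $Y_w$, shows that all row sums and column sums of the matrix $\xi$ vanish. Hence
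\begin{equation}\label{eq:blocks}
\sum_{U_1\times W_1}\xi=-\sum_{U_1\times W_2}\xi=\sum_{U_2\times W_2}\xi .
\end{equation}
The points $Q$ in the two outer sums are exactly the $(P,FP)$ with $P\in S$. They are $\F_q$-rational and lie outside $\supp M$. At such a point, $\mu(Q)$ is $f(P)g(P)^q$ times the residue of $\Omega$, which lies in $\F_q^*$. Thus \eqref{eq:blocks} gives the required solution of \eqref{eq:system}.
\end{proof}

We now adjust the size of $S$. For an integer $a$, let $\ell_a$ be whichever of $(q-7)/2$ and $(q-9)/2$ has the parity of $a$.

\begin{lem}\label{lem:tune}
There is an absolute constant $c_1\ge4$ such that, for every sufficiently large odd $q$, there is a nondecreasing integer-valued function $J$ on the integers $1\le a\le q/2$ with the following properties.

{\rm(i)} We have $0\le J(a)\le q/2$, and $J(a)=0$ for $a\le\sqrt q$.

{\rm(ii)} Let $a,\phi,n$ be integers with $1\le a\le q/2-c_1\sqrt q$, $0\le\phi\le\min\{a,\sqrt q\}$, $\phi\equiv a\pmod2$ and
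\[
0\le2a\ell_a-8J(a)+2\phi^2-n\le8\phi .
\]
Then some elliptic curve has an admissible pair $(S,G)$ with $|S|=n$ and $\deg G\ge a+\ell_a-11$, where $S$ lies in a coset of a subgroup of index two.
\end{lem}
\begin{proof}
Write $\ell=\ell_a$. Choose $t$ coprime to $q$ with $2\phi-8<t\le2\phi$ and $4\mid q+1+t$. Lemma \ref{lem:exist} gives a curve
\[
E:\ y^2=(x-\theta_1)(x-\theta_2)(x-\theta_3),\qquad\theta_i\in\F_q,\qquad N^\pm=q+1\pm t .
\]
By the choice of $\ell$ and $t$, the numbers $N^\pm/4-(\ell\pm\phi)/2$ are nonnegative and bounded. Fix $U_1\subseteq\cU_1$ of size $(\ell+\phi)/2$ and $W_2\subseteq\cW_2$ of size $(\ell-\phi)/2$. We shall choose $W_1$ of size $\alpha=(a+\phi)/2$ and $U_2$ of size $\beta=(a-\phi)/2$. Theorem \ref{thm:grid} then gives an admissible pair $(S_0,G_0)$ with
\[
|S_0|=2a\ell+2\phi^2,\qquad\deg G_0=a+\ell .
\]

Fix $c\in\F_q^*$ different from all $\theta_i-\theta_j$, and call a pair $(u,w)$ \emph{marked} if $x(u)-x(w)=c$. The \emph{weight} of $w\in\cW_1$ is the number of marked pairs $(u,w)$ with $u\in U_1$. The weight of $u\in\cU_2$ is the number of marked pairs $(u,w)$ with $w\in W_2$.

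Apply $2$-descent \cite[X.1]{Sil} to $E$ and to its quadratic twist. Apart from points of $E[2]$, each of the cosets $\cU_i,\cW_i$ consists of all points with $x\in\F_q$ for which the three numbers $x-\theta_j$ have prescribed quadratic characters. Each such $x$ gives two points. The six polynomials $X-\theta_j$ and $X+c-\theta_j$ are distinct. By Weil's bound \cite[Theorem 5.41]{LN}, any prescription of their six quadratic characters is met by $q/64+O(\sqrt q)$ elements of $\F_q$. Since $\cU_1\setminus U_1$ and $\cW_2\setminus W_2$ have bounded size, each of $\cW_1$ and $\cU_2$ has at least
\[
m_2=\lfloor q/32-c_0\sqrt q\rfloor\quad\text{and}\quad m_0=\lfloor7q/32-c_0\sqrt q\rfloor
\]
elements of weight $2$ and of weight $0$, respectively. Here $c_0$ is an absolute constant.

Define $J(a)=\max\{0,\,a+\lceil\sqrt q\rceil-2m_0\}$. This satisfies (i) for large $q$. Choose $c_1$ so that $a\le q/2-c_1\sqrt q$ implies $a\le2m_0+2m_2-3\lceil\sqrt q\rceil$. Then $\beta\le\alpha\le m_0+m_2$. So we can choose $W_1$ and $U_2$ to contain $j$ elements of weight $2$ in total, and otherwise only elements of weight $0$, whenever
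\[
\max\{0,\alpha-m_0\}+\max\{0,\beta-m_0\}\le j\le\min\{\alpha,m_2\}+\min\{\beta,m_2\}.
\]
The left side is at most $\max\{0,a+\phi-2m_0\}\le J(a)$. If $\alpha\le m_2$, the right side is $a\ge\phi$, and $J(a)=0$. Otherwise the right side is at least $2m_2-\phi\ge J(a)+\phi$. Hence every $j$ with $J(a)\le j\le J(a)+\phi$ is possible. By hypothesis, we can choose $j$ in this range so that $|S_0|-n=8j+i$ with $0\le i\le7$.

For $P=(x,y)\in S_0$ put
\[
\rho(P)=4y^{q+1}+c\,(x-x^q)^2\in\F_q .
\]
Since $P\pm FP\ne O$, we have $x\ne x^q$, and the addition formula gives
\[
x(P+FP)-x(P-FP)=-4y^{q+1}/(x-x^q)^2 .
\]
So $\rho$ vanishes exactly at the $8j$ points of $S_0$ above the $2j$ marked pairs. As $1,x,y,x^2\in\cL(4(O))$, Lemma \ref{lem:delete}(ii) removes these points and lowers the degree by $4$. Lemma \ref{lem:delete}(i) removes $i$ further points and lowers it by $i\le7$.
\end{proof}

\section{Hermitian Self-Orthogonal Elliptic Codes}
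A linear code over $\Fs$ is Hermitian self-orthogonal if $\sum_ib_ic_i^q=0$ for all codewords $\mathbf b,\mathbf c$. For $\mathbf v\in(\Fs^*)^S$, consider the algebraic geometry code
\[
C_\cL(S,G,\mathbf v)=\{(v_Pf(P))_{P\in S}:\ f\in\cL(G)\}.
\]
It is Hermitian self-orthogonal exactly when $\lambda_P=v_P^{q+1}$ solves \eqref{eq:system}. The norm map onto $\F_q^*$ is surjective, so such a $\mathbf v$ exists if and only if $(S,G)$ is admissible.

The next lemma secures the MDS property. Non-rational places are used for the same purpose in \cite{CHHZ}.

\begin{lem}\label{lem:mds}
Let $(S,G)$ be admissible with $\deg G=k_0$ and $|S|=n$. Suppose that $S\subseteq P_1+H$, where $H$ has index two in $E(\Fs)$. For $1\le k\le n$, a Hermitian self-orthogonal $[n,k]$ MDS code exists in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $k=k_0$ and $\sigma(G)\notin k_0P_1+H$;
\item[{\rm(ii)}] $k=k_0-1$ and $\sigma(G)\in k_0P_1+H$;
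\item[{\rm(iii)}] $k\le k_0-2$.
\end{itemize}
\end{lem}
\begin{proof}
After a translation we may assume that $P_1=O$.

(i) If a nonzero $f\in\cL(G)$ had $k$ zeros in $S$, their sum would be $\sigma(G)$ and would lie in $H$. So $f$ has at most $k-1$ zeros in $S$. As $\dim\cL(G)=k$, the code is an $[n,k]$ MDS code.

(ii) Choose $P_0\in E(\Fs)\setminus H$. By Lemma \ref{lem:delete}(i), we can apply (i) to $G-(P_0)$.

(iii) Let $j=k_0-k\ge2$ and let $\pi$ be the $q^2$-power Frobenius map. Choose $R$ with $R+\pi R=P_0$. Then $\pi^2R=R$, and $R\notin E(\Fs)$ because $2E(\Fs)\subseteq H$. The effective divisors $j(P_0)$ and $(j-2)(P_0)+(R)+(\pi R)$ have degree $j$ and avoid $S$. Their sums $jP_0$ and $(j-1)P_0$ lie in different cosets of $H$. So one of them, say $B$, has $\sigma(G-B)\notin H$, and (i) applies to $G-B$.
\end{proof}

\begin{thm}\label{thm:code1}
For odd $q$ and $1\le k\le q$, there is a Hermitian self-orthogonal MDS code over $\Fs$ of length $(q+1)^2/2$ and dimension $k$.
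\end{thm}
\begin{proof}
Combine Lemma \ref{lem:exist}(i), Theorem \ref{thm:maximal} and Lemma \ref{lem:mds}(ii), (iii).
\end{proof}

\begin{thm}\label{thm:code2}
Let $q\ge11$, let $E$ be an elliptic curve over $\F_q$ with $N=|E(\F_q)|$ even, and let $1\le r\le q+1-N/2$. A Hermitian self-orthogonal $[n,k]$ MDS code over $\Fs$ exists if $k\ge1$ and $2r(k+1)\le n\le rN$. If $N\equiv2\pmod4$, one also exists for $n=rN$ and $k=N/2$.
\end{thm}
\begin{proof}
The group $E(\Fs)/E^+$ has even order $N^-=2q+2-N$. So there is a subgroup $H\supseteq E^+$ of index two, and it contains $q+1-N/2\ge r$ cosets of $E^+$. Choose $G$ of degree $k$ with $\sigma(G)\notin H$. Write $n=n_1+\dots+n_r$ with $2k+2\le n_i\le N$, and form $S$ by taking $n_i$ points from the $i$th coset. The pair $(S,G)$ is admissible by Lemma \ref{lem:coset}(i), and Lemma \ref{lem:mds}(i) applies.

Now let $N\equiv2\pmod4$ and let $T$ be the point of order two in $E^+$. Then $E^+\cap E^-=\{O,T\}$, so $H=E^++E^-$ has index two. Choose $G$ of degree $N/2$ with $(1+F)\sigma(G)=T$. Since $(1+F)H=2E^+$ does not contain $T$, we have $\sigma(G)\notin H$. Let $S$ be a union of $r$ cosets of $E^+$ in $H$, and apply Lemmas \ref{lem:coset}(ii) and \ref{lem:mds}(i).
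\end{proof}

\begin{thm}\label{thm:code3}
There is an absolute constant $C$ with the following property. Let $q$ be odd and let $n=r(q-1)+s\le q^2/2-Cq^{3/2}$, where $r\ge1$ and $0\le s\le\min\{q-2,\,2r(\sqrt q-1)\}$. Then a Hermitian self-orthogonal $[n,k]$ MDS code over $\Fs$ exists for all $1\le k\le q/2+r-18$.
\end{thm}
\begin{proof}
The hypothesis forces $q>4C^2$. By taking $C$ large, we may therefore assume that $q$ is large and that $r+10\le q/2-c_1\sqrt q$. Put $n_a=2a\ell_a-8J(a)$. Then $n_r\le n$ and
\[
n_{r+10}\ge(r+10)(q-9)-4q\ge r(q-1)+2q-90>n .
\]
So there is an $a$ with $r\le a\le r+9$ and $n_a\le n<n_{a+1}$. Since $J$ is nondecreasing and $c_1\ge4$, the number $b=n-n_a$ satisfies
\[
0\le b<q+2a\le2q-8\sqrt q<2(\sqrt q-2)^2 .
\]

Suppose first that $b\le2a^2$. Let $\phi$ be the least nonnegative integer with $\phi\equiv a\pmod2$ and $2\phi^2\ge b$. Then $\phi\le\min\{a,\sqrt q\}$ and $0\le2\phi^2-b\le8\phi$. Lemmas \ref{lem:tune} and \ref{lem:mds}(iii) give the code, because $k\le q/2+r-18\le a+\ell_a-13$.

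Suppose now that $b>2a^2$. Then $a<\sqrt q$, so $J(a)=0$ and $n>2a(\ell_a+a)\ge2a(k+1)$. By Lemma \ref{lem:exist}, some elliptic curve over $\F_q$ has an even number $N>q+2\sqrt q-3$ of rational points. The hypothesis on $s$ gives $n\le r(q+2\sqrt q-3)\le aN$. Theorem \ref{thm:code2}, with $a$ in place of $r$, gives the code.
\end{proof}

\section{Quantum codes}
The Main Theorem follows from Section 3 and the standard Hermitian construction.

\begin{lem}[\cite{AK,KKKS}]\label{lem:quantum}
A Hermitian self-orthogonal $[n,k]$ MDS code over $\Fs$ yields an $[[n,n-2k,k+1]]_q$ quantum MDS code.
\end{lem}

\begin{exm}
Theorem \ref{thm:code1} gives $[[18,8,6]]_5$, $[[32,18,8]]_7$ and $[[72,50,12]]_{11}$ codes. Hermitian self-orthogonal GRS codes reach these distances only at lengths $26$, $50$ and $122$.
\end{exm}

\begin{exm}
Theorem \ref{thm:code2} gives the codes below. The last column is the least length at which a Hermitian self-orthogonal GRS code yields the same distance \cite{BV}.
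\[
\begin{array}{c|c|c|c|c}
q&N&r&\text{quantum code}&\text{least GRS length}\\\hline
11&18&2&[[36,18,10]]_{11}&48\\
13&18&2&[[36,18,10]]_{13}&42\\
17&26&2&[[52,26,14]]_{17}&90\\
17&26&3&[[78,52,14]]_{17}&90\\
101&122&2&[[244,122,62]]_{101}&1122
\end{array}
\]
For $r=1$ we recover the parameters $[[18,0,10]]_{11}$ and $[[18,0,10]]_{13}$ of \cite{BB}.
\end{exm}

\section{An upper bound}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $(S,G)$ be admissible with $|S|=n>0$ and $\deg G=k$. It suffices to prove that
\[
k\le\frac{q+1}2+\sqrt q\quad\text{in case (i)},\qquad k\le\frac{q+1}2+\frac n{q+1}+16\quad\text{in case (ii)}.
\]
Suppose not. Since $S\ne E(\Fs)$, Lemma \ref{lem:delete}(i) lets us assume that $k$ is the least integer exceeding the bound. For large $q$ we then have $k\le q$ and $k^2\ge2n+2$. In case (ii) the last inequality follows from the arithmetic--geometric mean inequality.

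\medskip\noindent\emph{Step 1: the surface.}
Let $\bar E$ be the conjugate of $E$ over $\F_q$, and let $A=E\times\bar E$ be the Weil restriction. We identify $S$ with a subset of $A(\F_q)$ and work over $\overline{\F}_q$. Let $L_1,L_2$ be the two fibre classes. Write the numerical class of a divisor as $Y\equiv y_1L_1+y_2L_2+Y^0$ with $Y^0\cdot L_i=0$, and put $\delta(Y)=(y_1+y_2)/2$. By the Hodge index theorem, $\langle Y^0,Z^0\rangle=-\frac12Y^0\cdot Z^0$ is positive definite. Effective divisors on an abelian surface have $Y^2\ge0$, that is, $|Y^0|^2\le y_1y_2$. Hence for effective $Y$ and $Z$,
\[
|Y^0|\le\delta(Y),\qquad Y^2\le2\delta(Y)^2-2|Y^0|^2,\qquad Y\cdot Z\le4\delta(Y)\delta(Z).
\]
The graphs $\Gamma,\Gamma'$ of the $q$-power Frobenius maps $E\to\bar E$ and $\bar E\to E$ both contain $A(\F_q)$. They have $\{y_1,y_2\}=\{1,q\}$ and self-intersection $0$. So their average is
\[
\Delta\equiv\tfrac{q+1}2(L_1+L_2)+\Delta^0,\qquad|\Delta^0|\le\sqrt q .
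\]

\medskip\noindent\emph{Step 2: a curve through $S$.}
Put $M=G\times\bar E+E\times\bar G\equiv k(L_1+L_2)$. Its sections are spanned by the products $f\otimes\bar g$ with $f,g\in\cL(G)$. By admissibility, a section that vanishes at all but one of the points of $S$ vanishes on $S$. This is the Cayley--Bacharach condition, since $K_A=0$. Serre's construction (see \cite[Theorem 5.1.1]{HL}, whose proof holds in any characteristic) therefore gives a vector bundle $V$ of rank two and an exact sequence
\[
0\to\cO_A\xrightarrow{\ s\ }V\to\mathcal I_S(M)\to0 .
\]
By Riemann--Roch, $\chi(V\otimes V^*)=2k^2-4n\ge4$. By Serre duality $h^2(V\otimes V^*)=h^0(V\otimes V^*)$, so $V$ has a non-scalar endomorphism. Subtracting an eigenvalue, we obtain one of rank one. Its kernel and the saturation of its image are saturated invertible subsheaves of $V$, and their values of $\delta$ add up to at least $k$. So $V$ has a saturated subsheaf $s':\cO(M-Z)\to V$ with $a:=\delta(Z)\le k/2$. Comparing second Chern classes gives $Z\cdot(M-Z)\le n$.

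Since $\delta(M-Z)>0$, the map $s'$ does not factor through $s$. Thus $s\wedge s'$ is a nonzero section of $\cO(Z)$, and we take $Z$ to be its zero divisor. It contains $S$. It contains neither $\Gamma$ nor $\Gamma'$, because $a\le q/2$. With $\phi=|Z^0|\le a$, we obtain
\begin{equation}\label{eq:chain}
2a(k-a)+2\phi^2\le n\le Z\cdot\Delta\le a(q+1)+2\phi\sqrt q .
\end{equation}
Put $\varepsilon=k-a-(q+1)/2$. Then \eqref{eq:chain} gives
\begin{equation}\label{eq:eps}
a\varepsilon\le\phi(\sqrt q-\phi)\le q/4 .
\end{equation}

We can now finish case (i). If $a\le\sqrt q/2$, then \eqref{eq:eps} and $\phi\le a$ give $\varepsilon\le\sqrt q-a$, contrary to the choice of $k$. If $a>\sqrt q/2$, then $n\ge2a(k-a)\ge\sqrt q\,(k-\sqrt q/2)>\frac12q^{3/2}$, again a contradiction.

\medskip\noindent\emph{Step 3: the components of $Z$ in case {\rm(ii)}.}
Put $y=k-(q+1)/2-16>n/(q+1)$. If $a\ge y$, then $n\ge2y(k-y)>y(q+1)>n$. So $a<y$, which means $\varepsilon>16$. By \eqref{eq:eps}, $a<q/64$ and $\phi<\sqrt q$.

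Let $Y$ be an irreducible component of $Z$ and let $b=\delta(Y)\le a$. On the normalization of $Y$, the maps $s$ and $s'$ are nonzero and lie in the same line subbundle of the pullback of $V$. The degree of this subbundle is the number of zeros of $s$, and it is at least $Y\cdot(M-Z)$. Therefore
\begin{equation}\label{eq:component}
\sum_{Q\in S}\operatorname{mult}_QY\ge Y\cdot(M-Z)\ge2bk-4ab>\tfrac{31}{32}bq .
\end{equation}
The arithmetic genus of $Y$ is $Y^2/2+1\le b^2+1$, so singular points contribute at most $2b^2+2$ to this sum. Hence $Y$ has more than $\frac{15}{16}bq-2$ smooth points in $A(\F_q)$.

If $Y$ were not defined over $\F_q$, these points would also lie on its Frobenius conjugate, and there would be at most $4b^2\le bq/16$ of them. So $Y$ is defined over $\F_q$. In particular $y_1=y_2=b$ is an integer. If $b\in\{2,3\}$, the Weil bound allows only $q+1+20\sqrt q$ smooth rational points, which is too few.

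Suppose that $b\ge4$. The divisor $3(O\times\bar E+E\times O)$ embeds $A$ in $\mathbb P^8$ over $\F_q$. The curve $Y$ has degree $6b<q$, and it lies in no hyperplane because $\delta(Y)>3$. We use the following case of \cite[Corollary 1.8, Proposition 2.1 and Theorem 2.13]{SV}. A nondegenerate curve in $\mathbb P^8$ of genus $\gamma\ge1$ and degree $D<q$ over the prime field $\F_q$ has orders $0,1,\dots,8$. Its Frobenius orders thus have sum at most $35$, and its normalization has at most $(35(2\gamma-2)+(q+8)D)/8$ rational points. For $Y$ this is at most
\[
\tfrac{35}4b^2+\tfrac34bq+6b<0.89\,bq+6b,
\]
which is again too few. We conclude that $b=1$.

\medskip\noindent\emph{Step 4: conclusion.}
We now have $Z=Y_1+\dots+Y_a$, where each $Y_i$ is a translate of the graph of an isomorphism $E\to\bar E$. As $Y_i$ is smooth, \eqref{eq:component} gives $Y_i\cdot(M-Z)\le|S\cap Y_i|\le Y_i\cdot\Delta$. This says that
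\[
\langle Y_i^0,\,Z^0+\Delta^0\rangle\le-\varepsilon<0,
\]
so all the $Y_i^0$ lie in an open half-space. The map that sends a homomorphism $E\to\bar E$ to the class $Y^0$ of its graph is additive, and $|Y^0|^2$ is the degree. In characteristic at least five, the isomorphisms therefore correspond to the second, fourth or sixth roots of unity in a Euclidean plane. Those in an open half-plane span an angle of at most $2\pi/3$, so $\phi=|\sum_iY_i^0|\ge a/2$. Thus $a<2\sqrt q$, and \eqref{eq:chain} gives $n<2\sqrt q\,(q+1)+2q<3q^{3/2}$. This contradicts the hypothesis of (ii).
\end{proof}

\end{document}
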